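\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title{Orthogonal polynomials which preserve real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which orthogonal polynomials $(p_n)_n$ the linear operator $T(x^n)=p_n$ preserves real-rootedness. We prove that every positive measure has such a sequence: with an explicit normalization, $\sum f_jp_j$ always has at least as many real zeros as $\sum f_jx^j$. We then find two inequalities, in terms of the measure and the leading coefficients $\rho_n$ of $p_n$, which are necessary with the constant $1/16$ and sufficient with the constant $64$. When $\limsup_n|\rho_n|^{1/n}>0$ our classification is exact: $T$ preserves real-rootedness if and only if the measure is Gaussian and $(\rho_n)_n$ is a multiplier sequence. Finally, we determine all the measures having a normalization for which $T$ preserves real-rootedness and $\sum_{j=0}^K\gamma_jp_{n-j}$ has, for large $n$, exactly as many non-real zeros as $\sum_{j=0}^K\gamma_jx^{K-j}$.
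\end{abstract}

\maketitle

\section{Introduction}
Given polynomials $(p_n)_n$ and real numbers $\gamma_0=1,\gamma_1,\dots,\gamma_K\neq0$, put
$$
q_n(x)=\sum_{j=0}^K\gamma_jp_{n-j}(x),\quad n\ge K,\qquad P(x)=\sum_{j=0}^K\gamma_jx^{K-j}.
$$
Our point of departure is a theorem of Dur\'an on the Laguerre polynomials.

\begin{Theo}[Theorem 1.6 of \cite{DurL}]\label{dur}
Let $p_n=L_n^\nu/(1+\nu)_n$, $\nu>-1$. For every choice of $P$:
\begin{itemize}
\item[(a)] if $P$ has only real zeros, so does $q_n$ for all $n\ge K$;
\item[(b)] for large $n$, $q_n$ has exactly as many non-real zeros as $P$.
\end{itemize}
\end{Theo}

Let $T$ be the linear operator defined by $T(x^n)=p_n$. Since $q_n=T(x^{n-K}P)$, property (a) says that $T$ \emph{preserves real-rootedness}. The study of such operators for orthogonal polynomials goes back to Iserles, N{\o}rsett and Saff \cite{IsSa,IsNo}. Property (a) is known for the Hermite polynomials \cite{IsSa}, for $L_n^0$ \cite{Fis}, and for several normalizations of $L_n^\nu$ \cite[Corollary 1.7]{DurL}. All these results rest on special identities.

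Cardon, Sorensen and White \cite[Problem 4.1]{CSW} asked for a classification of the orthogonal polynomials with property (a), and the question is raised again in \cite{DurL}. They showed that if $T$ is a differential operator with constant coefficients, then only the Hermite polynomials occur. The theorem of Borcea and Br\"and\'en \cite{BB} converts (a) into a property of the zeros of a generating function in two variables, but it does not say which measures have that property. For an arbitrary measure, Shohat \cite{Sho} gives $n-K$ real zeros of $q_n$ (see also \cite{BDr}). Dur\'an \cite[Corollary 3.4]{Dur0} constructed a normalization for which $q_n$ is real-rooted once $n$ exceeds a bound depending on $P$.

In this paper we treat the problem for arbitrary measures. Throughout, $\mu$ is a positive measure on $\RR$ with finite moments and infinite support. Its monic orthogonal polynomials satisfy
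$$
x\hat p_n=\hat p_{n+1}+b_n\hat p_n+\alpha_n^2\hat p_{n-1},\qquad \alpha_n>0 .
$$
We write $d_n$ for the distance between the smallest and the largest zero of $\hat p_{n+1}$. Up to absolute constants, $d_n$ is $\max_{1\le j\le n}(\alpha_j+|b_j-b_0|)$. A \emph{normalization} is a sequence $p_n=\rho_n\hat p_n$ with $\rho_n\in\RR\setminus\{0\}$, and we set
$$
\kappa_n=\frac{\rho_n^2}{\rho_{n-1}\rho_{n+1}},\qquad n\ge1 .
$$

In Section \ref{srap} we show that every measure has a normalization with property (a), and in fact with a much stronger property.

\begin{Theo}\label{tA}
Let $\mu$ be any measure, and assume that
\begin{equation}\label{hA}
\kappa_n\ge10^5\max_{1\le j\le n}\left(\frac{d_{j+1}}{\alpha_j}\right)^4,\qquad n\ge1 .
\end{equation}
If a real polynomial $\sum f_jx^j\ne0$ has $N$ real zeros, counted with multiplicity, then $\sum f_jp_j$ has at least $N$ distinct real zeros. In particular, for every $P$ and every $n\ge K$, $q_n$ has at most as many non-real zeros as $P$.
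\end{Theo}

Thus $T$ is a zero-increasing operator in the sense of \cite{CPP}. If $d_{n+1}/\alpha_n$ is bounded, one can take $\rho_n=\vartheta^{n^2}$ with $\vartheta>0$ small. This order of decay cannot be improved in general (Remark \ref{cap}).

Section \ref{scri} solves the classification problem up to an absolute constant. For $\lambda>0$ consider the condition
\begin{equation}\label{Cl}
\kappa_n\ge\lambda\,\frac{d_n^2}{\alpha_n^2}\quad\text{and}\quad
\kappa_n\kappa_{n+1}\ge\lambda^2\,\frac{\alpha_{n+1}^2}{\alpha_n^2},\qquad n\ge1 .
\end{equation}

\begin{Theo}\label{tB}
For every measure and every normalization:
\begin{enumerate}
\item if $T$ preserves real-rootedness, then \eqref{Cl} holds with $\lambda=1/16$;
\item if \eqref{Cl} holds with $\lambda=64$, then $T$ preserves real-rootedness.
\end{enumerate}
\end{Theo}

Hence, whenever $(p_n)_n$ satisfies the necessary condition, $x^n\mapsto32^{-n^2}p_n$ preserves real-rootedness. The Hermite polynomials show that $1/16$ is best possible. We do not claim this for $64$, and between the two constants we have no exact criterion valid for all normalizations.

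We do have one when the leading coefficients decay at most exponentially. This covers the monic polynomials of any measure and the orthonormal polynomials of any compactly supported measure. Recall that $(\rho_n)_n$ is a \emph{multiplier sequence} if $x^n\mapsto\rho_nx^n$ preserves real-rootedness; these sequences were described by P\'olya and Schur (see \cite[Ch.~VIII]{Lev}). The following is proved in Section \ref{sexp}.

\begin{Theo}\label{tC}
Assume that $\limsup_n|\rho_n|^{1/n}>0$. Then $T$ preserves real-rootedness if and only if $\mu$ is a multiple of a Gaussian measure and $(\rho_n)_n$ is a multiplier sequence.
\end{Theo}

Lastly, in Section \ref{sslo} we find exactly which measures admit a version of Theorem \ref{dur}.

\begin{Theo}\label{tD}
A measure has a normalization satisfying both {\rm(a)} and {\rm(b)} for every $P$ if and only if
\begin{equation}\label{reg}
\lim_n\frac{\alpha_{n+1}}{\alpha_n}=1,\qquad
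\lim_n\frac{b_{n+1}-b_n}{\alpha_n}=0,\qquad
\lim_n\frac{d_n}{\alpha_n}=4 .
\end{equation}
\end{Theo}

By Rakhmanov's theorem (see \cite{SimS}), \eqref{reg} holds whenever the support is a compact interval on which $\mu'>0$ almost everywhere. By Gershgorin's theorem, it also holds if $n^{-s}\alpha_n\to a>0$ and $n^{-s}b_n\to b$, with $s>0$ and $|b|\le2a$. This includes the Hermite, Laguerre and Meixner--Pollaczek measures. It fails for the Charlier and Meixner measures.

\section{Preliminaries}
Let $J_n$ be the symmetric tridiagonal matrix with diagonal $b_0,\dots,b_n$ and off-diagonal entries $\alpha_1,\dots,\alpha_n$. Its characteristic polynomial is $\hat p_{n+1}$. The smallest interval $I_n$ containing its eigenvalues has length $d_n$, and it contains the eigenvalues of every principal submatrix. Hence $I_{n-1}\subset I_n$, and $b_j\in I_n$, $2\alpha_j\le d_n$ for $j\le n$. For some probability measure $\mu_n$ on $I_n$,
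\begin{equation}\label{res}
\frac{\hat p_n(x)}{\hat p_{n+1}(x)}=\big[(x-J_n)^{-1}\big]_{n,n}=\int\frac{d\mu_n(\zeta)}{x-\zeta}.
\end{equation}
So $|\hat p_{n+1}(x)/\hat p_n(x)|\ge\dist(x,I_n)$ for complex $x$. For real $x\notin I_n$, the quotient $\hat p_{n+1}(x)/\hat p_n(x)$ equals $x-\zeta$ for some $\zeta\in I_n$.

Replacing $p_n$ by $c_1c_2^np_n$, with real $c_1,c_2\neq0$, affects neither $\kappa_n$ nor the properties under study. Therefore, if all $\kappa_n$ are positive we may assume that all $\rho_n$ are positive. We then write
$$
a_n=\frac{\rho_{n-1}}{\rho_n},\qquad \beta_n(x)=\frac{x-b_n}{a_{n+1}},\qquad\sigma_n=\frac{\alpha_n}{\sqrt{a_na_{n+1}}},
$$
so that $\kappa_n=a_{n+1}/a_n$ and
\begin{equation}\label{rec}
p_{n+1}=\beta_np_n-\sigma_n^2p_{n-1},\qquad n\ge1 .
\end{equation}
In this notation \eqref{Cl} reads
\begin{equation}\label{Cl2}
d_n/a_{n+1}\le\sigma_n/\sqrt\lambda,\qquad\sigma_{n+1}\le\sigma_n/\lambda .
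\end{equation}
Other auxiliary letters are local to each section, and $C,c$ denote positive constants that may change from line to line.

We need Shohat's observation in the following form.

\begin{Lem}\label{sho}
A nonzero real combination $q$ of $p_m,\dots,p_{n+1}$ has at least $m$ distinct zeros in $I_n$.
\end{Lem}

\begin{proof}
Let $u$ be the monic polynomial with simple zeros at the sign changes of $q$ inside $I_n$. If $\deg u<m$, then $\int qu\,d\mu=0$. The Gauss quadrature at the zeros of $p_{n+1}$ is exact for $qu$, which has constant sign on $I_n$. So $q$ vanishes at all $n+1\ge m$ nodes.
\end{proof}

A real polynomial $h(x,y)$ is \emph{stable} if it has no zeros with $\Imag x>0$ and $\Imag y>0$.

\begin{Theo}[Borcea and Br\"and\'en \cite{BB}]\label{bb}
Let $S$ be a linear map of rank at least $3$ from the real polynomials of degree at most $K$ into $\RR[x]$. Then $S$ sends each real-rooted polynomial to a real-rooted polynomial or to zero if and only if one of the two polynomials $S[(x\pm y)^K]$ is stable.
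\end{Theo}

\begin{Lem}\label{jen}
\begin{enumerate}
\item If $T$ preserves real-rootedness, then for $x\in\RR$, $n\ge0$ and $K\ge2$ the polynomial
\begin{equation}\label{ejen}
y\mapsto\sum_{j=0}^K\binom Kjp_{n+j}(x)y^{K-j}
\end{equation}
has only real zeros. In particular $p_n^2\ge p_{n-1}p_{n+1}$ on $\RR$, and $\kappa_n\ge1$.
\item Let $\rho_n>0$. If for each real $x$ the series $F_x(t)=\sum_np_n(x)t^n$ is an entire function of order zero with only real zeros, then $T$ preserves real-rootedness.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Apply Theorem \ref{bb} to $f\mapsto T(x^nf)$ and let $x$ tend to the real axis. By Hurwitz's theorem the polynomial \eqref{ejen}, which is not identically zero, is real-rooted. The case $K=2$ is the Tur\'an inequality. At a zero of $p_n$ it gives $\rho_{n-1}\rho_{n+1}>0$, and as $x\to\infty$ it gives $\kappa_n\ge1$.

(2) $F_x$ belongs to the Laguerre--P\'olya class. So does $G_x(t)=\sum p_n(x)t^n/n!$, because $(1/n!)_n$ is a multiplier sequence. By the Hermite--Poulain theorem, $T[(x+y)^K]=G_x(d/dy)y^K$ is real-rooted in $y$ (see \cite[Ch.~VIII]{Lev} for these facts). Its homogenization $h(x,y,w)$ is therefore hyperbolic with respect to $(0,1,0)$. Since $h(x,y,0)>0$ for $x\ge0$ and $y>0$, all such points $v=(x,y,0)$ lie in the hyperbolicity cone. By G{\aa}rding's theorem \cite{Gar}, $h(u+iv)\neq0$ for $u\in\RR^3$ and $v$ in that cone. Thus $T[(x+y)^K]$ is stable for all $K$, and Theorem \ref{bb} applies.
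\end{proof}

\section{Rapidly decreasing normalizations}\label{srap}
To prove Theorem \ref{tA} we compare both numbers of real zeros with a number read off from a Newton polygon.

Let $g=\sum g_jx^j\ne0$ be a real polynomial. We say that $(k,s)$, with $0<s<\infty$, \emph{supports} $g$ if $|g_j|s^j\le|g_k|s^k$ for all $j$. The \emph{vertices} $k_0<\dots<k_r$ of $g$ are the abscissae of the vertices of the upper convex hull of the points $(j,\log|g_j|)$. There are numbers $0=s_0<s_1<\dots<s_{r+1}=\infty$ such that $(k_i,s)$ supports $g$ for $s_i\le s\le s_{i+1}$. Let $\nu_i\in\{0,1,2\}$ be the number of nonzero real zeros of $g_{k_{i-1}}x^{k_{i-1}}+g_{k_i}x^{k_i}$, and put
$$
N(g)=k_0+\nu_1+\dots+\nu_r .
$$

Bounds of the next kind, and the use of Rolle's theorem to prove them, are due to Forsg{\aa}rd, Novikov and Shapiro \cite{FNS}. Their constant depends on the degree, and they conjectured that it need not. We require a version free of the degree, so we give a proof.

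\begin{Lem}\label{trop}
Let $w_j>0$ satisfy $w_j^2\ge25w_{j-1}w_{j+1}$, and let $g_j=w_jf_j$. Then $f=\sum f_jx^j$ has at most $N(g)$ real zeros, counted with multiplicity.
\end{Lem}

\begin{proof}
The origin is a zero of multiplicity $k_0$. Changing $x$ to $-x$, it is enough to bound the number of positive zeros by the number of sign changes in $f_{k_0},\dots,f_{k_r}$.

Let $\pi(j)=\prod(j-k_{i-1}-\frac12)$, the product being over the $i$ with $f_{k_{i-1}}f_{k_i}<0$. By Rolle's theorem, $xf'-mf=x^{m+1}(x^{-m}f)'$ has at most one positive zero fewer than $f$. So it suffices to show that $h=\sum h_jx^j$, with $h_j=\pi(j)f_j$, has no positive zeros. The numbers $h_{k_i}$ all have the same sign.

The product of $v^2/(v^2-1)$ over $v=\frac32,\frac52,\dots$ equals $3$, and $v^2/|v^2-1|<1$ for $v=\frac12$. Hence $\pi(j)^2\le9|\pi(j-1)\pi(j+1)|$, and the sequence $(3/5)^{j^2}|\pi(j)|/w_j$ is log-convex. Let $k<l$ be consecutive vertices and $j=(1-\theta)k+\theta l$, $0<\theta<1$. As $|g_j|\le|g_k|^{1-\theta}|g_l|^\theta$, we get for $x>0$
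$$
|h_j|x^j\le(3/5)^{(j-k)(l-j)}\big((1-\theta)|h_k|x^k+\theta|h_l|x^l\big).
$$
With $L=l-k-1$, the sum over $k<j<l$ is at most $\frac12L(3/5)^L(|h_k|x^k+|h_l|x^l)$, and $L(3/5)^L<1$. Each vertex lies on at most two edges. So the vertex terms outweigh all the others, and $h(x)\neq0$.
\end{proof}

We now translate $\mu$ so that $b_0=0$; then $I_n\subset[-d_n,d_n]$. Consider a positive normalization with
\begin{equation}\label{spec}
\kappa_n=e_n^2,\qquad e_n=48\max_{1\le j\le n}(d_{j+1}/\alpha_j)^2 .
\end{equation}
In this section only, we redefine $d_0=d_1$ and put $e_0=e_1$, $a_0=a_1/e_0^2$. Let
$$
A_n=\sqrt{a_na_{n+1}}=a_ne_n,\qquad\tau_n=\frac{4d_n}{A_n},\qquad\Gamma_n=2d_n\tau_n,\qquad c_n=\frac{\alpha_n^2}{a_n}.
$$
We have $e_n\ge192(d_{n+1}/d_n)^2$. So $A_n$ increases, $\tau_n$ decreases, and
\begin{equation}\label{cG}
8c_{n+1}\le\Gamma_n\quad(n\ge0),\qquad6\Gamma_n\le c_n\quad(n\ge1).
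\end{equation}
In particular $c_n$ and $\Gamma_n$ decrease. Since $(a_n)_n$ is increasing and log-convex,
\begin{equation}\label{lcv}
a_ia_j\ge A_m^2\qquad\text{if }i\le m\text{ and }i+j\ge2m+1 .
\end{equation}

\begin{Lem}\label{dom}
Assume \eqref{spec}, let $(k,s)$ support $g$, and let $q=\sum g_jp_j$.
\begin{enumerate}
\item If $s\ge\tau_k$, then $q(\pm A_ks)$ has the sign of $(\pm1)^kg_k$.
\item If $m>k$ and $\tau_m\le s\le\tau_{m-1}$, then there are points $\xi_0<\dots<\xi_k$ in $I_{m-1}$ such that $q(\xi_i)$ has the sign of $(-1)^{k-i}g_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case we choose a solution $(y_j)_j$ of \eqref{rec} at points $z$ with $|z|=R$. We put $Y_j=|y_j|s^{-j}$ and prove that $Y_k>0$ and
\begin{equation}\label{goal}
Y_j\le4^{-|j-k|}Y_k,\qquad j\ge0 .
\end{equation}
This gives $\sum_{j\ne k}|g_jy_j|\le\frac23|g_ky_k|$.

We first record an estimate for the upper tail. Let $s\ge\tau_m$ and $\lambda_j=\max\{\frac14,2R/(a_{j+1}s)\}$. For $j\ge\max\{m,1\}$ we have $|b_j|/(a_{j+1}s)\le1/(4e_j)$ and $\sigma_j/s\le1/8$. Hence
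$$
Y_{j+1}\le\left(\tfrac12\lambda_j+\tfrac1{16}\right)Y_j+\tfrac1{64}Y_{j-1}.
$$
By induction, if $Y_m\le M$ and $Y_{m+1}\le M/4$, then
\begin{equation}\label{tail}
Y_{m+i}\le\tfrac14M\lambda_{m+1}\cdots\lambda_{m+i-1},\qquad i\ge1 .
\end{equation}

(1) Take $R=A_ks\ge4d_k$, $z=\pm R$ and $y_j=p_j(z)$. By \eqref{res}, $R/2\le|\hat p_j(z)/\hat p_{j-1}(z)|\le2R$ for $j\le k+1$. So $Y_{j-1}/Y_j\le2/e_k$ for $j\le k$, and $Y_{k+1}/Y_k\le2/e_k$. Also $\lambda_j=\frac14$ for $j>k$. Now \eqref{tail} with $m=k$ gives \eqref{goal}, and $q(z)$ has the sign of $g_kp_k(z)$.

(2) Take $R=\Gamma_k/s\ge\Gamma_{m-1}/\tau_{m-1}=2d_{m-1}$. Let $(y_j(z))_j$ be the polynomial solution of \eqref{rec} with $y_{m-1}=1$, $y_m=0$. For $j<m$, the polynomial $c_{j+1}\cdots c_{m-1}y_j$ is the characteristic polynomial of the block of $J_{m-1}$ with indices $j+1,\dots,m-1$. As in \eqref{res}, for $1\le j<m$ the quotient $y_j/(c_jy_{j-1})$ is an average of numbers $1/(z-\zeta)$ with $|\zeta|\le R/2$. On $|z|=R$ we have $\Real\frac z{z-\zeta}\ge\frac23$ and $|\frac z{z-\zeta}|\le2$. With \eqref{cG} this yields
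$$
\frac{Y_{j-1}}{Y_j}\le\frac{3\Gamma_k}{2c_j}\le\frac14\quad(j\le k),\qquad
\frac{Y_j}{Y_{j-1}}\le\ell_j:=\frac{2c_j}{Rs}\le\frac14\quad(k<j<m).
$$
Moreover \eqref{tail} holds with $M=Y_{m-1}/4$.

The factors $\lambda_{m+h}$ may be large, but each large one is compensated by a small $\ell_j$. Indeed, \eqref{lcv} and $A_ms\ge4d_m$ give
\begin{align*}
\ell_{m-h}\,\frac{2R}{a_{m+h+1}s}&=\frac{4\alpha_{m-h}^2}{a_{m-h}a_{m+h+1}s^2}\le\frac1{16},&&1\le h<m-k,\\
\frac{2R}{a_{m+h+1}s}&=\frac{16d_k^2}{e_ka_ka_{m+h+1}s^2}\le\frac1{e_k},&&h\ge m-k .
\end{align*}
So $\ell_{m-h}\lambda_{m+h}\le\frac1{16}$ in the first range, and $\lambda_{m+h}=\frac14$ in the second. This proves \eqref{goal} on $|z|=R$.

Assume $g_k>0$ and put $H=\sum g_jy_j$. Then $H(R)>0$, and by Rouch\'e's theorem $H$ has exactly $\deg y_k=m-1-k$ zeros in $|z|<R$. Thus on $[-R,R]$, $H$ is a positive function times at most $m-1-k$ real factors $x-\xi$. At a zero $\zeta$ of $p_m$ we have $p_j(\zeta)=y_j(\zeta)p_{m-1}(\zeta)$ for all $j$, so that
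$$
q(\zeta)=H(\zeta)p_{m-1}(\zeta).
$$
(This reduction modulo $p_m$ is the device of \cite{BDr,Dur0}.)

The values of $p_{m-1}$ at the $m$ zeros of $p_m$ alternate in sign, and the last one is positive. After multiplication by $x-\xi$ this remains true if we discard one point: the last point not exceeding $\xi$, or the first point if there is none. So at least $k+1$ points survive for $q$, and we keep the last $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
We may assume $\rho_n>0$. By \eqref{hA}, $\kappa_n\ge25e_n^2$. So $p_n=w_n\tilde p_n$, where $(\tilde p_n)_n$ satisfies \eqref{spec} and $(w_n)_n$ is as in Lemma \ref{trop}. With $g_j=w_jf_j$ we have $\sum f_jp_j=\sum g_j\tilde p_j=:q$. By Lemma \ref{trop}, it is enough to find $N(g)$ sign changes of $q$.

Let $m\ge1$ be the least integer with this property: some vertex is smaller than $m$, and the largest such vertex $k_i$ has $s_{i+1}\ge\tau_m$. Every $m>k_r$ has the property. We claim that $s_i\le\tau_{m-1}$. This is clear if $i=0$. Otherwise the largest vertex $k_{i'}<m-1$ has $i'\ge i-1$, and the minimality of $m$ gives $s_i\le s_{i'+1}<\tau_{m-1}$.

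Hence $[s_i,s_{i+1}]$ meets $[\tau_m,\tau_{m-1}]$, and Part (2) of Lemma \ref{dom} provides points $\xi_0<\dots<\xi_{k_i}$ in $I_{m-1}$. For $h>i$ we have $k_h\ge m$ and $s_h\ge\tau_m\ge\tau_{k_h}$. So Part (1) applies at $\pm x_h$, where $x_h=A_{k_h}s_h\ge4d_m$. Along
$$
-x_r<\dots<-x_{i+1}<\xi_0<\dots<\xi_{k_i}<x_{i+1}<\dots<x_r
$$
the polynomial $q$ changes sign $k_i+\nu_{i+1}+\dots+\nu_r$ times. This is at least $N(g)$, because $\nu_h\le k_h-k_{h-1}$.
\end{proof}

\section{Arbitrary normalizations}\label{scri}
Here we prove Theorem \ref{tB}, beginning with the necessary condition.

\begin{proof}[Proof of Part (1) of Theorem \ref{tB}]
By Lemma \ref{jen} we may take $\rho_n>0$. We verify \eqref{Cl2} with $\lambda=1/16$.

\step{1} $|\beta_n|\le2\sigma_n$ on $I_n$, and so $d_n/a_{n+1}\le4\sigma_n$.

Comparing signs at the endpoints of $I_n$ and at $\pm\infty$, we see that $p_{n+1}-\sigma_n^2p_{n-1}$ has a zero on each side of $I_n$. At such a zero $p_n\neq0$, and \eqref{rec} gives $p_{n+1}=\sigma_n^2p_{n-1}=\beta_np_n/2$. The Tur\'an inequality then reads $\beta_n^2\le4\sigma_n^2$. Since $\beta_n$ is affine, the claim follows.

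\step{2} $\sigma_{n+1}\le16\sigma_n$.

The quotient $p_n/p_{n-1}$ vanishes at the largest zero of $p_n$. At the largest zero of $p_{n+1}$ it equals $\sigma_n^2/\beta_n\ge\sigma_n/2$. Choose $x\in I_n$ where it equals $\sigma_n/2$, and put $u_j=p_{n-1+j}(x)/p_{n-1}(x)$. By Step 1 and \eqref{rec},
$$
u_1=\sigma_n/2,\qquad|u_2|\le2\sigma_n^2,\qquad|u_3|\ge\tfrac12\sigma_{n+1}^2\sigma_n-4\sigma_{n+1}\sigma_n^2 .
$$
The zeros of $y^3+3u_1y^2+3u_2y+u_3$ are real, and the sum of their squares is $9u_1^2-6u_2\le15\sigma_n^2$. Hence $|u_3|\le5^{3/2}\sigma_n^3$. So $\tau=\sigma_{n+1}/\sigma_n$ satisfies $\tau(\tau/2-4)\le5^{3/2}$, which forces $\tau\le16$.
\end{proof}

Part (2) of Theorem \ref{tB} follows from Lemma \ref{jen} and the next lemma. It is a variant of Hutchinson's theorem \cite{Hut} for coefficients of varying sign. For use in Section \ref{sslo} we allow $x=\infty$, with the convention $\hat p_n(\infty)=1$.

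\begin{Lem}\label{hut}
Let $\rho_n>0$ satisfy \eqref{Cl} with $\lambda=64$. For every $x\in\RR\cup\{\infty\}$, $F_x(t)=\sum p_n(x)t^n$ is entire of order zero, and its zeros are real and simple.
\end{Lem}

\begin{proof}
Note that $\kappa_n\ge256$. Call $n\ge1$ \emph{far} if $\dist(x,I_n)>d_n$, and \emph{near} otherwise. The far indices form an initial segment. Put $D=|x-b_0|$; for $x=\infty$ all indices are far and $D=1$. Define $\tau_n=D/\sqrt{a_na_{n+1}}$ for far $n$, and $\tau_n=\sigma_n$ for near $n$. For finite $x$ and far $n$ we have $\tau_n\ge\sigma_n$. It follows that $\tau_{n+1}\le\tau_n/64$ for all $n$.

Let $r>0$ and $u_n=p_n(x)r^n$, with $u_n=0$ for $n<0$. For near $n$ we have $|\beta_n(x)|\le2d_n/a_{n+1}\le\sigma_n/4$. For far $n$, \eqref{res} gives $|u_{n+1}|\le r\tau_n|u_n|/8$ and $|u_{n-1}|\le|u_n|/(8r\tau_n)$. In both cases, with $\eta=3/64$,
\begin{align*}
|u_{n+1}|&\le\eta\max\{|u_n|,|u_{n-1}|\}&&\text{if }r\tau_n\le1/8,\\
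|u_{n-1}|&\le\eta\max\{|u_n|,|u_{n+1}|\}&&\text{if }r\tau_n\ge8,\\
u_{n-1}u_{n+1}&\le u_n^2/64&&\text{always}.
\end{align*}
The first inequality, with $r=1/(8\tau_n)$, shows that $|p_n(x)|\le Ce^{-cn^2}$. So $F_x$ has order zero.

Suppose that $re^{i\varphi}$ is a non-real or multiple zero of $F_x$. Let $m$ be the number of indices $n\ge1$ with $r\tau_n>1/8$. The first inequality holds for $n>m$, and the second for $1\le n<m$. Put $M=\max\{|u_{m-1}|,|u_m|,|u_{m+1}|\}>0$. Then $|u_{m\pm j}|\le\eta^{\lfloor j/2\rfloor}M$, and
$$
S=\sum_{|j|\ge2}|j|\,|u_{m+j}|\le2M\sum_{i\ge1}(4i+1)\eta^i<0.52M .
$$
We have $\sum_ju_{m+j}e^{ij\varphi}=0$. If $\sin\varphi\ne0$, the imaginary part and $|\sin j\varphi|\le|j\sin\varphi|$ give $|u_{m+1}-u_{m-1}|\le S$. At a multiple real zero, the vanishing of $(t^{-m}F_x)'$ gives the same bound. Therefore
$$
(u_{m+1}+u_{m-1})^2\le S^2+M^2/16<(0.58M)^2,
$$
and $|u_{m\pm1}|<0.55M$. The real part now gives $|u_m|<0.58M+S/2<M$. This contradicts the definition of $M$.
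\end{proof}

\begin{Rem}\label{cap}
Suppose that the support $E$ of $\mu$ is compact and is not an interval. Then its logarithmic capacity is less than $\operatorname{diam}(E)/4$, and $\limsup_n(\alpha_1\cdots\alpha_n)^{1/n}\le\operatorname{cap}(E)$ (see \cite{StTo}). As $d_n\to\operatorname{diam}(E)$, Theorem \ref{tB} shows that every normalization with property (a) satisfies
$$
\limsup_n|\rho_n|^{1/n^2}\le4\operatorname{cap}(E)/\operatorname{diam}(E)<1 .
$$
A Charlier measure needs still faster decay. There $d_n^2/\alpha_n^2$ is of order $n$, so $\kappa_n\ge cn$ is necessary and $\kappa_n\ge Cn$ is sufficient.
\end{Rem}

\section{Normalizations with at most exponential decay}\label{sexp}
The idea behind Theorem \ref{tC} is that the exponential generating function must decay like a Gaussian. Integrating it along horizontal lines then produces a second solution of the recurrence, from which the measure can be computed.

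We use the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}. It states the following. Let $h(x,y)$ be a real polynomial of total degree $N$, monic of degree $N$ in $y$, and real-rooted in $y$ for each real $x$. Then $h=\det(yI+xA-B)$ with real symmetric matrices $A$, $B$.

We write $\|\cdot\|_p$ for the Schatten norms and $\det_p$ for the regularized determinants, which are continuous in $\|\cdot\|_p$ (see \cite[Ch.~9]{SimT}). Let $X=X'+X''$ be of trace class, with $X'$ of rank at most $k$, and let $Y$ be Hilbert--Schmidt. Then
\begin{equation}\label{dest}
\big|e^{\tr X}{\det}_2(I+X+Y)\big|\le(1+\|X+Y\|)^k\exp\left(k+\|X''\|_1+\tfrac12\|Y\|_2^2\right).
\end{equation}
It suffices to check this for $N\times N$ matrices with $N\ge k$, where the left side is $|\det(I+X+Y)|e^{-\Real\tr Y}$. The $(i+k)$-th singular value of $I+X+Y$ is at most the $i$-th one of $Z=I+X''+Y$. Since $s\le e^{s-1}$, the determinant is at most $(1+\|X+Y\|)^k\exp(\|Z\|_1-N+k)$ in modulus. Finally, $\|Z\|_1\le\|X''\|_1+\frac12(N+\|I+Y\|_2^2)$.

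\begin{proof}[Proof of Theorem \ref{tC}]
If $\mu$ is Gaussian, then $T$ is the map $x^n\mapsto\rho_nx^n$ followed by $\exp(-b_0D-\alpha_1^2D^2/2)$, $D=d/dx$. The latter preserves real-rootedness by the Hermite--Poulain theorem. This proves sufficiency.

Assume now that $T$ preserves real-rootedness. Since $T[f(\cdot/\lambda)](\lambda x)\to\sum\rho_jf_jx^j$ as $\lambda\to\infty$, $(\rho_n)_n$ is a multiplier sequence. We may assume that $\rho_n>0$, $\rho_0=1$, $b_0=0$ and $\mu(\RR)=1$. By Lemma \ref{jen}, $(a_n)_n$ is nondecreasing, and by hypothesis it is bounded. Rescaling, we may assume $a_n\to1$. Then $\rho_n\ge1$, $\rho_n^{1/n}\to1$ and $\kappa_n\to1$. Put
$$
G(x,t)=\sum_{n\ge0}p_n(x)\frac{t^n}{n!}.
$$
The rest of the argument has five steps.

\step{1} There are a number $\gamma\ge0$, a trace class operator $A\ge0$ and a self-adjoint Hilbert--Schmidt operator $B$ on $\ell^2$ such that
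\begin{equation}\label{fac}
G=e^{xt-\gamma t^2}E,\qquad E(x,t)=e^{xt\tr A}{\det}_2\big(I+t(xA-B)\big).
\end{equation}
Moreover, for each $\varepsilon>0$,
\begin{equation}\label{min}
|E(x,t)|\le C_\varepsilon e^{\varepsilon(|x|^2+|t|^2)},\qquad x,t\in\CC .
\end{equation}

By Lemma \ref{jen} and the Helton--Vinnikov theorem,
$$
\sum_{n=0}^N\binom NnN^{-n}p_n(x)t^n=\det(I+M_N),\qquad M_N=t(xA_N-B_N),
$$
with real symmetric $A_N$, $B_N$. Here $A_N\ge0$, because $\det(I+uA_N)$ has positive coefficients. Also $\tr A_N=\rho_1$, $\tr B_N=0$ and $\tr B_N^2\to-p_2(0)$.

Order the eigenvectors of $A_N$ and of $B_N$ by decreasing modulus of the eigenvalue. Take them alternately and orthonormalize, and use this basis to regard both matrices as operators on $\ell^2$. Each operator is then within $C/\sqrt k$, in norm, of one acting on the first $2k$ coordinates. So along a subsequence $A_N\to A$ and $B_N\to B$ in norm, with $A$ and $B$ as stated.

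The bounds on the traces imply that $A_N\to A$ in $\|\cdot\|_2$. They also imply that $B_N\to B$ in $\|\cdot\|_3$, and weakly in the Hilbert--Schmidt class. Define $2\gamma=\lim\tr B_N^2-\tr B^2\ge0$. Passing to the limit in
$$
\det(I+M_N)={\det}_3(I+M_N)\exp\left(\tr M_N-\tfrac12\tr M_N^2\right),
$$
we get $G=e^{c_0xt-\gamma t^2}E$, with $c_0=\rho_1-\tr A\ge0$. Letting $x\to\infty$ in $G(x,u/x)$ gives $\sum\rho_nu^n/n!=e^{c_0u}\det(I+uA)$. The left side has exponential type $1$ and the determinant has type $0$, so $c_0=1$.

For \eqref{min}, apply \eqref{dest} with $X=t(xA-B')$, $X'=t(xA'-B')$ and $Y=-t(B-B')$. Here $A'$, $B'$ have finite rank, and $\|A-A'\|_1$ and $\|B-B'\|_2$ are small.

\step{2} $\gamma>0$.

We begin with a lower bound. For each $C_0$ there is $\varepsilon_0>0$ such that, for large $n$,
\begin{equation}\label{low}
\max_{|t|=3n/y}|e^{-iyt}G(x,t)|\ge2^n\quad\text{if }|\Real x|\le C_0d_n,\ \ 0<y=\Imag x\le\varepsilon_0d_n .
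\end{equation}
Indeed, $|\hat p_{k+1}(x)|\ge y|\hat p_k(x)|$ by \eqref{res}. The recurrence then gives $\alpha_k^2|\hat p_{k-1}|\le(1+|x-b_k|/y)|\hat p_{k+1}|$. By Theorem \ref{tB}, $d_k\le C\alpha_k$. So if $\varepsilon_0\le1$, we have $|\hat p_{k+1}|\ge cyd_n|\hat p_{k-1}|$ for $k\ge n$, with $c$ independent of $\varepsilon_0$. Hence $|p_{3n}(x)|\ge y^{3n}(c/\varepsilon_0)^n$. On the other hand, Cauchy's estimate bounds $|p_{3n}(x)|$ by $C\sqrt n\,y^{3n}$ times the maximum in \eqref{low}. It is enough to take $\varepsilon_0\le c/3$.

Next we compare $B$ with $A$. Let $x=d_N$, so that $p_n(x)\ge0$ for $n\le N+1$. Let $\theta>0$ be an eigenvalue of $B-xA$. Then $G(x,t)=(1-\theta t)\sum g_nt^n/n!$, where the sum belongs to the Laguerre--P\'olya class and hence $g_n^2\ge g_{n-1}g_{n+1}$. From $p_n(x)=g_n-n\theta g_{n-1}$ we get $g_n\ge n\theta g_{n-1}>0$ for $1\le n\le N+1$. Therefore
$$
(N+1)\theta\le g_{N+1}/g_N\le g_1=\rho_1x+\theta .
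$$
This means that $B\le d_N(A+\rho_1/N)$. Taking $x=-d_N$ and changing the sign of $t$ gives the same bound for $-B$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $A$, and let $\theta_1^\pm\ge\theta_2^\pm\ge\dots$ be the positive eigenvalues of $\pm B$, all completed with zeros. By the min-max principle,
\begin{equation}\label{weyl}
\theta_j^\pm\le d_N(\lambda_j+\rho_1/N),\qquad j,N\ge1 .
\end{equation}

Suppose that $\gamma=0$. If $d_n\ge c\sqrt n$ for infinitely many $n$, then \eqref{low} at $x=i\varepsilon_0c\sqrt n$ contradicts \eqref{min}. So $d_n^2/n\to0$, and there are infinitely many $n$ such that $d_N^2/N\le d_n^2/n$ for all $N\ge n$. For such an $n$, \eqref{weyl} gives
$$
\theta_j^\pm\le Cd_n\lambda_j\quad\text{if }\lambda_j\ge1/n,\qquad
(\theta_j^\pm)^2\le C\lambda_jd_n^2/n\quad\text{if }\lambda_j<1/n .
$$
(Take $N=n$ in the first case. In the second take $N=\lfloor1/\lambda_j\rfloor$, or $N\to\infty$ if $\lambda_j=0$.) Split $B=B'+B''$ spectrally according to these two cases. Then $\|B'\|_1\le C_0d_n$, with $C_0$ independent of $n$, and $\|B''\|_2^2=o(d_n^2/n)$.

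Take $y=\varepsilon_0d_n$, $x=iy-\tr B'$ and $|t|=3n/y$. With $X=t(xA-B')$ and $Y=-tB''$, formula \eqref{fac} becomes
$$
e^{-iyt}G(x,t)=e^{\tr X}{\det}_2(I+X+Y).
$$
Here $\|Y\|_2^2=o(n)$ and $\|X\|\le Cn$. For each $k$, $X$ is within $Cn\sum_{j>k}\lambda_j$, in trace norm, of an operator of rank at most $3k$. By \eqref{dest} the right side is at most $e^{o(n)}$ in modulus. This contradicts \eqref{low}.

\step{3} The entire functions
$$
s_n^\pm(x)=\frac{n!}{2\pi i}\int_{\RR\pm i}G(x,t)\frac{dt}{t^{n+1}},\qquad n\ge0,
$$
satisfy \eqref{rec}, and $s_n^--s_n^+=p_n$.

The integrals converge by Step 2, and the last identity is the residue theorem. Write $p_n(x)=\sum_k\rho^{(k)}(n)x^{n-k}$. Then $\sum_n\rho^{(k)}(n)u^n/n!$ is the coefficient of $x^{-k}$ in $G(x,u/x)$. Estimate this coefficient on the circle $|x|=L|u|^{1/2}$, with $L$ large, using \eqref{fac} and \eqref{min}. We find that it equals $e^u\sum_jh_ju^j/j!$, where the sum has exponential type zero, that is, $|h_j|^{1/j}\to0$. Hence $\rho^{(k)}(n)=\sum_jh_j\binom nj$ extends to an entire function of $n$ of exponential type zero.

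The coefficients of \eqref{rec} are rational functions of the numbers $\rho^{(k)}(n+l)$, $k\le2$, $|l|\le1$, whose denominators are products of leading coefficients. Fix $x$, shift the index by one, clear denominators and multiply by $(n+1)(n+2)$. For $v_n=p_n(x)/n!$, with $v_n=0$ if $n<0$, we obtain
$$
\sum_{l=0}^2\psi_l(n)v_{n+l}=0,\qquad n\in\ZZ .
$$
The functions $\psi_l$ are entire of exponential type zero, and for $n\ge0$ this relation is a nonzero multiple of \eqref{rec} at the index $n+1$. With $\partial=t\,d/dt$, it says that $\sum_l\psi_l(\partial)[t^{-l}G]=0$ for $t\ne0$.

Cauchy's estimate in the variable $\log t$ gives $|\partial^j[t^{-l}G]|\le Cj!\,10^je^{-c|t|^2}$ on $\RR\pm i$. Also $|\psi_l^{(j)}(0)|^{1/j}\to0$. We may therefore expand $\psi_l(\partial)$ in powers of $\partial$, multiply by $t^{-n-1}$, and integrate by parts term by term. Each $\partial$ turns into a factor $n$. The result is $\sum_l\psi_l(n)s_{n+l}^\pm(x)/(n+l)!=0$ for $n\ge0$, as required.

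\step{4} The function $W=p_1s_0^+-s_1^+=p_1s_0^--s_1^-$ has the form $\exp(x^2/4\gamma+w_1x+w_0)$.

Suppose that $W(x_0)=0$. By Step 3, $s_n^\pm(x_0)=c^\pm p_n(x_0)$ for all $n$, with $c^--c^+=1$. Comparing Taylor coefficients at $t=0$,
$$
\frac1{2\pi i}\int_{\RR\pm i}\frac{G(x_0,w)}{w-t}\,dw=c^\pm G(x_0,t),\qquad\pm\Imag t<1 .
$$
One of $c^\pm$ is not zero, so $G(x_0,\cdot)$ is bounded in the closed upper or lower half-plane. It has Gaussian decay on $\RR$, so it vanishes identically. But $G(x_0,0)=1$. Thus $W$ has no zeros.

For $\pm\Imag x\ge0$, move the path defining $s_n^\pm$ to $x/2\gamma\pm i+\RR$. By \eqref{min},
\begin{equation}\label{sest}
|s_n^\pm(x)|\le C_\varepsilon\,n!\,(1+|\Imag x|/2\gamma)^{-n}\,\big|e^{x^2/4\gamma}\big|\,e^{\varepsilon|x|^2}.
\end{equation}
So $We^{-x^2/4\gamma}$ has no zeros and is $O(e^{\varepsilon|x|^2})$ for each $\varepsilon>0$. Its logarithm is therefore affine.

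\step{5} $\mu$ is Gaussian.

The functions $Q_n(x)=\int p_n(v)(x-v)^{-1}d\mu(v)$ satisfy \eqref{rec}, and $p_1Q_0-Q_1=\rho_1$. Hence, in the upper half-plane,
$$
\rho_1s_n^+/W-Q_n=Vp_n\quad(n\ge0),\qquad\text{where }V=\rho_1s_0^+/W-Q_0 .
$$
By \eqref{sest}, $|V(x)|\le C_\varepsilon e^{\varepsilon|x|^2}$ for $\Imag x\ge1$. By Step 1, $|p_n(x)|\le C^n\sqrt{n!}$ for $|x|\le1$. The Christoffel--Darboux formula gives $\int\hat p_n^2d\mu\le(\hat p_{n+1}'\hat p_n-\hat p_n'\hat p_{n+1})(0)$. So $|Q_n(iy)|\le C^n\sqrt{n!}$ for $y\ge1$. Since $|p_n(iy)|\ge y^n$, we obtain
$$
|V(iy)|\le C_\varepsilon e^{\varepsilon y^2}(2\gamma n/y^2)^n+(C\sqrt n/y)^n .
$$
Choosing $n=\lfloor\eta y^2\rfloor$, with $\eta>0$ small, gives $|V(iy)|\le Ce^{-cy^2}$.

Put $U(z)=V(i+\sqrt z)$ for $\Imag z\ge0$. Then $U(z)\overline{U(-\bar z)}$ has exponential type zero and decays exponentially at both ends of $\RR$. It is bounded by the Phragm\'en--Lindel\"of principle, and so it vanishes identically. Thus $V=0$.

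In the same way, $Q_0=\rho_1s_0^-/W$ in the lower half-plane. As $s_0^--s_0^+=1$, the Stieltjes inversion formula gives $d\mu=\rho_1\,dx/(2\pi iW(x))$. By Step 4, this is a Gaussian measure.
\end{proof}

\section{Slowly varying normalizations}\label{sslo}
This section contains the proof of Theorem \ref{tD}. If the first two limits in \eqref{reg} hold, the last $L\times L$ block of $(J_n-b_n)/\alpha_n$ converges, for each $L$, to a matrix with extreme eigenvalues $\pm2\cos\frac\pi{L+1}$. Hence $\liminf_nd_n/\alpha_n\ge4$, and the third limit implies
\begin{equation}\label{norm}
\|J_n-b_n\|/\alpha_n\to2 .
\end{equation}

\begin{proof}[Proof of the necessity in Theorem \ref{tD}]
Assume (a) and (b), with $\rho_n>0$.

\step{1} $\sigma_n\to0$, and hence $d_n/a_{n+1}\to0$ by Theorem \ref{tB}.

If $\sigma_n\ge s>0$, then $p_{n+1}+s^2p_{n-1}=\beta_np_n-(\sigma_n^2-s^2)p_{n-1}$ is a multiple of the characteristic polynomial of a real symmetric matrix. By (b), this happens for only finitely many $n$.

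\step{2} $\kappa_n\to1$.

Otherwise $\kappa_n\ge\kappa>\lambda>1$ for infinitely many $n$. For such an $n$, large enough, let $q=p_{n+1}-2p_n+\lambda p_{n-1}$ and $\zeta=\max I_n$. If $p_n(\zeta)\ge\lambda p_{n-1}(\zeta)$, then $q(\zeta)<0$. If not, choose $x>\zeta$ with $p_n(x)=\lambda p_{n-1}(x)$. By \eqref{res},
$$
p_{n+1}(x)/p_n(x)\le\lambda/\kappa+d_n/a_{n+1}<1,
$$
and so $q(x)<0$. In both cases $q$ has a zero larger than $\zeta$. With Lemma \ref{sho}, it has $n$ real zeros, so it is real-rooted. This contradicts (b) for $P=x^2-2x+\lambda$.

\step{3} \eqref{reg} holds.

By Step 2 and Theorem \ref{tB}, $\limsup_nd_n/\alpha_n\le4$ and $d_{n+1}/\alpha_n$ is bounded. Any sequence of indices $n\to\infty$ therefore has a subsequence along which, for each $j\in\ZZ$,
$$
\frac{\alpha_{n+j}}{\alpha_n}\to A_j>0,\qquad\frac{b_{n+j}-b_n}{\alpha_n}\to B_j,\qquad
\frac{\hat p_{n+j+1}(b_n+\alpha_nX)}{\alpha_n\hat p_{n+j}(b_n+\alpha_nX)}\to r_j(X).
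$$
The last limit is taken for all integers $X$ of large modulus (depending on $j$). By \eqref{res} and the recurrence, $r_j=X-B_j-A_j^2/X+O(X^{-2})$. Since $\kappa_n\to1$, Lemma \ref{jen} shows that $r_j(r_j-r_{j+1})\ge0$ and that
$$
y^3+3r_jy^2+3r_jr_{j+1}y+r_jr_{j+1}r_{j+2}
$$
is real-rooted. Letting $X\to\pm\infty$ in the inequality gives $B_j=B_{j+1}$, so all $B_j$ vanish.

In the variable $y+r_j$ the cubic has no quadratic term, and its linear coefficient $3r_j(r_{j+1}-r_j)$ is bounded in $X$. Its zeros are real, so they are bounded. Hence so is its constant term
$$
r_j(r_{j+1}r_{j+2}-3r_jr_{j+1}+2r_j^2)=-(A_j^2-2A_{j+1}^2+A_{j+2}^2)X+O(1).
$$
Thus $A_j^2$ is a positive affine function of $j\in\ZZ$, and $A_j=1$. This gives the first two limits in \eqref{reg}, and the third follows.
\end{proof}

For the converse we start from Lemma \ref{hut} and lower $\kappa_n$ very slowly. The local model for $F_x$ is a combination of theta functions.

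\begin{Lem}\label{theta}
Let $0<\vartheta<1$. Let $(U_j)_{j\in\ZZ}$ be a nonzero real sequence of the form $A+Bj$, or of the form $\Real(Ae^{ij\varphi})$ with $0<\varphi<\pi$. Then the zeros of $\sum_jU_j\vartheta^{j^2}w^j$ in $\CC\setminus\{0\}$ are real and simple.
\end{Lem}

\begin{proof}
By Jacobi's triple product,
$$
\Theta(w)=\sum_{j\in\ZZ}\vartheta^{j^2}w^j=C\prod_{l\ge1}(1+\vartheta^{2l-1}w)(1+\vartheta^{2l-1}/w).
$$
So the zeros of $\Theta$ are negative and simple. Factor by factor, for $\Imag w>0$ we have
$$
\Imag\frac{w\Theta'(w)}{\Theta(w)}>0,\qquad\left|\frac{\Theta(we^{i\varphi})}{\Theta(we^{-i\varphi})}\right|<1 .
$$
Unless $U_j$ is constant, the zeros in question are the points where the first quotient takes a given real value, or the second a given value of modulus one. So they are real. The same inequalities show that neither quotient has a critical point on $\RR\setminus\{0\}$, so the zeros are simple.
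\end{proof}

Assume \eqref{reg} from now on. A positive sequence $(\delta_n)_{n\ge1}$ defines a normalization by $\rho_0=\rho_1=1$ and $\kappa_n=e^{\delta_n}$. We call it \emph{good} if it is nonincreasing and eventually constant, and if for every $x\in\RR\cup\{\infty\}$ the function $F_x$ is entire of order zero with real and simple zeros. By Lemma \ref{hut}, a large constant sequence $\delta^*$ is good.

\begin{Lem}\label{half}
Let $(\delta_n)_n$ be good, with final value $\delta$. Let $\delta^N_n$ equal $\delta_n$ for $n\le N$, equal $\delta/2$ for $n\ge2N$, and be affine in between. Then $(\delta_n^N)_n$ is good for all large $N$.
\end{Lem}

\begin{proof}
The constants below do not depend on $n$, $N$, $x$ or $r$. Put $\omega_n=|x-b_n|+\alpha_n$ for $n\ge1$, and $\omega_0=\omega_1$; if $x=\infty$, put $\omega_n=1$. Then $\omega_{n+1}/\omega_n$ lies between positive constants and tends to $1$ uniformly in $x$. With $V_n=|\hat p_n(x)|+\omega_n|\hat p_{n-1}(x)|$ and $V_0=1$, we have
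$$
c\,\omega_n\le V_{n+1}/V_n\le C\omega_n .
$$
The upper bound comes from the recurrence. For the lower bound, if $|x-b_n|\le2d_n$ then $\omega_n\le C\alpha_n$, and we solve the recurrence for $\hat p_{n-1}$. Otherwise $|\hat p_n|\ge\omega_n|\hat p_{n-1}|/3$ by \eqref{res}.

Consider the normalization given by $(\delta_n^N)_n$, and write $F_x^N$ for its generating function. For $r>0$ put $v_n=\rho_nV_nr^n$ and $\lambda_n=r\omega_n/a_{n+1}$. Then $v_{n+1}/v_n$ is comparable to $\lambda_n$. Moreover $\lambda_{n+1}\ge c\lambda_n$, and $\lambda_{n+j}\le Ce^{-\delta j/4}\lambda_n$ for $j\ge0$. If $k\ge0$ is the first index with $\lambda_k\le1$, it follows that
\begin{equation}\label{gau}
v_{k+j}\le C^{|j|}e^{-\delta j^2/8}v_k,\qquad j\ge-k .
\end{equation}
In particular $F_x^N$ has order zero.

Suppose that, for infinitely many $N$, some $F^N_{x_N}$ has a non-real or multiple zero $t_N$. Take $x=x_N$ and $r=|t_N|$. We pass freely to subsequences. Under locally uniform convergence of holomorphic functions that are real on $\RR$, a limit of non-real or multiple zeros is again non-real or multiple.

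\emph{Case 1: $k$ stays bounded.} Then $\omega_0t_N$ is bounded. Apply \eqref{gau} with $1/\omega_0$ in place of $r$. It shows that $F^N_{x_N}(t/\omega_0)$ converges locally uniformly to $F_{x^*}(c^*t)$, for some $x^*\in\RR\cup\{\infty\}$ and some real $c^*\neq0$. Here $F_{x^*}$ belongs to the original good sequence, so we have a contradiction.

\emph{Case 2: $k\to\infty$.} We may assume that $\delta_k^N\to\delta'\in[\delta/2,\delta]$, that $\lambda_k\to\lambda>0$, and that $\hat p_{k+j}(x)/(V_k\omega_k^j)\to U_j$ for each $j\in\ZZ$. Note that $|U_0|+|U_{-1}|=1$. By \eqref{gau},
$$
\frac{F_x^N(rw)}{v_kw^k}\to\sum_{j\in\ZZ}U_je^{-\delta'j(j-1)/2}(\lambda w)^j
$$
locally uniformly in $\CC\setminus\{0\}$. So the limit has a non-real or multiple zero on $|w|=1$. This contradicts Lemma \ref{theta}, once we show that $z^{-j}U_j$ has one of the forms allowed there for some real $z\ne0$.

If $x=\infty$, then $U_j$ is constant. Otherwise let $(x-b_k)/\omega_k\to\xi$ and $\alpha_k/\omega_k\to\eta$. Then $|\xi|+\eta=1$ and $U_{j+1}=\xi U_j-\eta^2U_{j-1}$. If $|\xi|\le2\eta$, we take $z=\pm\eta$. If $|\xi|>2\eta$, expand \eqref{res} at $n=k+j$:
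$$
\frac{\hat p_n(x)}{\hat p_{n+1}(x)}=\sum_{l\ge0}\frac{[(J_n-b_n)^l]_{n,n}}{(x-b_n)^{l+1}} .
$$
By \eqref{norm}, this series is dominated by a convergent geometric series, uniformly for large $N$. By \eqref{reg}, $\alpha_n^{-l}[(J_n-b_n)^l]_{n,n}$ has a limit $m_l\ge0$, with $m_0=1$ and $m_l=0$ for odd $l$. So $\omega_k\hat p_n/\hat p_{n+1}$ tends to $1/z=\sum_lm_l\eta^l\xi^{-l-1}\ne0$, which does not depend on $j$. Thus $U_j=U_0z^j$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{tD}]
Start from the constant sequence $\delta^*$ and apply Lemma \ref{half} repeatedly, with $N=N_1,N_2,\dots$ and $N_{i+1}>2N_i$. The resulting good sequences stabilize term by term to a sequence $\delta_n\downarrow0$. Each polynomial involves only finitely many $p_n$, so by Lemma \ref{jen} the limit normalization satisfies (a).

By construction $\delta_n-\delta_{n+1}=O(1/n)$. Taking the $N_i$ large enough, we also have $\delta_n\ge\max\{1/\log n,\,2\log(\alpha_{n+1}/\alpha_n)\}$ for large $n$. Then $\alpha_{n+1}/a_{n+1}\le e^{-\delta_n/2}\alpha_n/a_n$, and so $d_n/a_n=O(1/n)$.

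To prove (b), write $P(w)=\sum_jf_jw^j$, and put $m=n-K$, $\delta=\delta_n$ and $x=b_n+a_{m+1}e^{-\delta/2}w$. By \eqref{res},
$$
\frac{q_n(x)}{p_m(x)}=\sum_{j=0}^Kf_je^{-\delta j^2/2}w^j+O(1/n)
$$
uniformly on compact subsets of $\CC\setminus\{0\}$. The right side tends to $P(w)$. Thus $q_n$ has $K$ zeros outside $I_n$ whose $w$-coordinates tend to the zeros of $P$. Its other $n-K$ zeros are real, by Lemma \ref{sho}. Non-real zeros of $P$ give non-real zeros of $q_n$.

It remains to consider a real zero $w_0$ of $P$, of multiplicity $l$. We use a Hermite scaling, as in \cite{GORZ}. Put $w=w_0e^{v\sqrt\delta}$, and recall that $e^{vs-s^2/2}=\sum_i\operatorname{He}_i(v)s^i/i!$. The sum $\sum_jf_jw_0^jj^i$ vanishes for $i<l$ and not for $i=l$. Since $1/n=o(\delta^{l/2})$, the function $\delta^{-l/2}q_n(x)/p_m(x)$ converges, locally uniformly in $v$, to a nonzero multiple of $\operatorname{He}_l(v)$. This Hermite polynomial has $l$ real and simple zeros. So the $l$ zeros of $q_n$ attached to $w_0$ are real for large $n$.
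\end{proof}

\end{document}
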